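\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}\newcommand{\V}{\mathbf V}\newcommand{\Y}{\mathbf Y}
\newcommand{\F}{\mathbf F}\newcommand{\Lo}{\mathbf L}\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathbb X}\newcommand{\PP}{\mathbb P}\newcommand{\dt}{\Delta t}
\newcommand{\ep}{\varepsilon}\newcommand{\Ub}{\overline{\mathbf U}_K}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{\bf High-order positivity-preserving discontinuous Galerkin schemes that are well-balanced for all hydrostatic equilibria of the Euler and ten-moment equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In several space dimensions, exactly well-balanced (WB) schemes for a gas in an external potential have needed a prescribed equilibrium, a special family of equilibria, or a force aligned with the mesh. This paper removes these restrictions. We construct explicit discontinuous Galerkin (DG) schemes of arbitrary spatial order which contain no reference state and keep every hydrostatic equilibrium exactly stationary, provided its image under one fixed cellwise projection is admissible. They apply in any dimension and to any $C^2$ potential. They cover the Euler equations with a general equation of state on simplicial and Cartesian meshes, and the ten-moment Gaussian closure equations with an arbitrary anisotropic equilibrium pressure on simplicial meshes. The main tool is a hydrostatic reconstruction that recovers the face moments of the pressure exactly from volume moments, whatever the stratification. With a scaling limiter, the schemes keep the density positive and the internal energy positive-definite. For analytic potentials we also prove a fully discrete error estimate of size $\ep h^k$, plus a time error proportional to $\ep$, for smooth solutions at distance $\ep$ from any smooth equilibrium. The relative error in a perturbation is thus bounded independently of its amplitude.
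\end{abstract}
\begin{keyword}
discontinuous Galerkin schemes; well-balanced; unknown hydrostatic equilibria; positivity-preserving; Euler equations with gravity; ten-moment equations; error estimates.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Closing the velocity moments of a kinetic equation gives the compressible Euler equations when the pressure is isotropic, and the ten-moment Gaussian closure equations \cite{LM} when it is a full symmetric tensor. In an external potential both models have large families of states at rest. Many flows in stars, atmospheres and plasmas are small perturbations of such states. A scheme whose truncation error at rest exceeds the perturbation cannot resolve them.

On a bounded connected polyhedron $\Omega\subset\mathbb R^d$, both models take the form
\begin{equation}\label{pde}
\partial_t\U=\Lo(\U):=-\sum_{i=1}^d\partial_i\F_i(\U)+\mathbf S(\U),\qquad \U=(\rho,m,E).
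\end{equation}
Let $u=m/\rho$ be the velocity and $e=E-\frac12\rho\,u\circ u$ the internal energy. The flux in a direction $n$ is $\F_n(\U)=\F_n(\U,P(\U))$, and
\[
\F_n(\U,P):=(u\cdot n)\U+\big(0,\ Pn,\ (Pn)\circ u\big),\qquad
\mathbf S(\U):=-\big(0,\ \rho\nabla\phi,\ m\circ\nabla\phi\big).
\]
The potential $\phi\in C^2(\overline\Omega)$ is given and does not depend on time. The two cases are the following.
\begin{itemize}
\item[(E)] \emph{Euler equations.} $E$ is a scalar, $y\circ z=y\cdot z$, and $P=p(\rho,e)I$. The function $p$ is smooth for $\rho,e>0$, with $p_e>0$ and $c^2:=p_\rho+(e+p)p_e/\rho>0$.
\item[(T)] \emph{Ten-moment equations.} $E$ is a symmetric $d\times d$ matrix, $y\circ z=\frac12(y\otimes z+z\otimes y)$, and $P=2e$. We put $c^2:=3\,n\cdot Pn/\rho$. The potential $W$ of \cite{WTW} is $2\phi$.
\end{itemize}
With $\succ$ the usual order on numbers or symmetric matrices, the admissible state set is
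\[
\G:=\{\U:\ \rho>0,\ e\succ0\}.
\]
On $\partial\Omega$ we impose the wall condition $Jm=m$, where $J=I-2n\otimes n$ in case (E) and $J=-I$ in case (T). Periodic boxes are treated in the same way, with no wall terms.

Berberich, K\"appeli, Chandrashekar and Klingenberg \cite{BKCK} divide well-balanced (WB) schemes into three types; see also the review \cite{K22}. Schemes of the first type preserve an equilibrium that is supplied in advance \cite{KPS,BCK,WX,LGJZ}. Schemes of the second type preserve a special family, such as the isothermal or isentropic states \cite{KM14,CK}. Schemes of the third type are told nothing about the stratification and should preserve a discrete approximation of every equilibrium. Schemes of this last type exist in one dimension, and in several dimensions when the force is aligned with the grid \cite{KM16,VC,BKCK}. The multidimensional method of \cite{BKCK} is not WB for general hydrostatic configurations. The recent Cartesian finite elements of Ziggaf, Torlo and Ricchiuto \cite{ZTR} have superconvergent discrete steady states, and exact hydrostatic balance is obtained there for isothermal states. The obstacle is that $\nabla p=-\rho\nabla\phi$ is overdetermined for $d\ge2$. Once $\rho$ is replaced by a piecewise polynomial, the right side is in general no longer a gradient.

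A usable scheme must also keep the solution in $\G$. The scaling limiter of Zhang and Shu \cite{ZS10,ZS11} and the geometric quasilinearization (GQL) of Wu and Shu \cite{WS} are the standard tools. Wu and Xing \cite{WX} combined positivity with well-balancedness for the Euler equations. For the ten-moment equations, Meena and Kumar \cite{MK} gave a second-order WB scheme, and Wang, Tang and Wu \cite{WTW} gave high-order positivity-preserving WB discontinuous Galerkin (DG) schemes. The latter are of the first type. They work on Cartesian meshes with $d\le2$ and preserve one known equilibrium whose off-diagonal pressure is constant.

This paper constructs schemes of the third type in several dimensions, with no alignment between force and mesh. To our knowledge such schemes were not available for general potentials at any order. The results are as follows.
\begin{itemize}
\item \emph{One scheme balances all equilibria} (Theorem \ref{thm:WB}). There are a cellwise projection $\Pi$ and a DG operator $\Lo_h$, both independent of any equilibrium, such that $\Lo_h(\Pi\U^e)=0$ for every hydrostatic state $\U^e$ with admissible projection. For uniform gravity on simplices the scheme uses the usual space $\PP^k$. Otherwise a fixed number of functions determined by $\phi$ is added to the local space.
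\item \emph{The scheme preserves positivity} (Theorem \ref{thm:PP}) under an explicit CFL condition.
\item \emph{The error is proportional to the perturbation} (Theorem \ref{thm:err}). If a smooth solution stays within $\ep$ of a smooth equilibrium, the computed perturbation has $L^2$ error $O(\ep(h^k+\dt^3h^{-1/2}))$. This is the property for which WB schemes are designed. Error estimates for WB schemes exist in one dimension \cite{AG}, but we know of no estimate of this kind for a nonlinear multidimensional system.
\end{itemize}

The idea in case (E) is to test the hydrostatic equation only against Raviart--Thomas fields. The resulting identities involve finitely many moments of $\rho$ and $p$, so a projection can retain them exactly. They also determine the face moments of $p$ from data in one cell. Several ingredients are borrowed. Testing a force with an $H(\dv)$ interpolant is Linke's device for incompressible flow \cite{Linke}, used for compressible Stokes flow in \cite{AGGLM}. Weak hydrostatic balance on column meshes is familiar from compatible finite elements \cite{Cotter}. Correcting the face pressures is hydrostatic reconstruction \cite{ABBKP,KM16}. In case (T) we use the stress bubbles of Hu and Zhang, in the form given in \cite{Hu}. The numerical flux is of acoustic--transport type \cite{CGK}, and the error analysis uses symmetrization as in \cite{QZS}.

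Section \ref{s2} collects facts on equilibria, admissible states and the flux. Section \ref{s3} defines the schemes and proves well-balancedness and positivity. Section \ref{s4} proves the error estimate, and Section \ref{s5} concludes.

\section{Auxiliary results}\label{s2}

\subsection{Hydrostatic equilibrium solutions}
A \emph{hydrostatic state} is a bounded measurable function $\U^e=(\rho,0,E)$ with values in $\G$ such that $P=P(\U^e)$ is Lipschitz and $\dv P=-\rho\nabla\phi$ almost everywhere. In case (E) this allows $p=f(\phi)$, $\rho=-f'(\phi)$ with an arbitrary profile $f$, and the density may jump. In case (T) no entry of $P$ needs to be constant. We use only Green's formula on a cell $K$ with outer normal $n$:
\begin{equation}\label{green}
\int_{\partial K}Pn\cdot v=(P,\nabla v)_K-(\rho\nabla\phi,v)_K\qquad\forall v\in C^1(\overline K)^d .
\end{equation}
Here $(\cdot,\cdot)_K$ is the $L^2(K)$ product. Its norm is written $\|\cdot\|_K$.

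\subsection{Properties of admissible states}
For $w\in\mathbb R^d$ define the linear map $\Phi_w(\U):=E-m\circ w+\frac12\rho\,w\circ w$. If $\rho>0$, then
\begin{equation}\label{Phi}
\Phi_w(\U)=e+\tfrac12\rho\,(u-w)\circ(u-w).
\end{equation}
This gives the GQL representation \cite{WS}: $\U\in\G$ if and only if $\rho>0$ and $\Phi_w(\U)\succ0$ for all $w$. So $\G$ is an open convex cone, and $\G+\overline\G\subset\G$. For $e\succ0$ put $|y|_e^2:=y\cdot e^{-1}y$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
y\circ y\preceq|y|_e^2\,e .
\end{equation}

\begin{lemma}\label{lem:src}
For $\U\in\G$ and all $w$, $\Phi_w(\mathbf S(\U))\succeq-\beta\,\Phi_w(\U)$, where $\beta:=(\rho|\nabla\phi|_e^2/2)^{1/2}$.
\end{lemma}
\begin{proof}
We may assume $\beta>0$. With $y=u-w$,
\[
-\Phi_w(\mathbf S)=\rho\,y\circ\nabla\phi\preceq\frac{\beta\rho}2\,y\circ y+\frac{\rho}{2\beta}\nabla\phi\circ\nabla\phi\preceq\beta\,\Phi_w(\U)
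\]
by \eqref{CS} and \eqref{Phi}.
\end{proof}

\subsection{Properties of the numerical flux}
Let the unit vector $n$ point from the side $-$ to the side $+$ of a face. Write $[f]=f^+-f^-$ and $\{f\}=\frac12(f^++f^-)$. The flux takes two states $\U^\pm\in\G$ and two symmetric matrices $\Sigma^\pm$, which need not be positive. With $\tau^\pm=\Sigma^\pm n$ and $a^\pm=\rho^\pm c^\pm$, set
\[
u^*=\frac{a^-u^-+a^+u^+-[\tau]}{a^-+a^+},\qquad
\tau^*=\tau^-+a^-(u^--u^*)=\tau^+-a^+(u^+-u^*),
\]
\begin{equation}\label{flux}
\widehat\F:=(u^*\cdot n)\{\U\}+(0,\ \tau^*,\ \tau^*\circ u^*)-\tfrac12|u^*\cdot n|\,[\U].
\end{equation}
This flux changes sign when the two sides are exchanged and $n$ is reversed. It equals $\F_n(\U,\Sigma)$ when both sides carry $(\U,\Sigma)$. Only its last term is not smooth.

\begin{lemma}\label{lem:flux}
(i) If $m^\pm=0$ and $\tau^-=\tau^+=\tau$, then $u^*=0$ and $\widehat\F=(0,\tau,0)$.

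(ii) Put
\[
\alpha:=\max\{u^*\cdot n,0\}+\max\big\{c^-,\ |\tau^-|_{e^-}^2/(2a^-)\big\}.
\]
Then the first component of $\widehat\F$ is at most $\alpha\rho^-$, and $\Phi_w(\widehat\F)\preceq\alpha\,\Phi_w(\U^-)$ for all $w$.
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), the first and last terms of \eqref{flux} add up to $\max\{u^*\cdot n,0\}\U^-+\min\{u^*\cdot n,0\}\U^+$, and $\U^+\in\G$. The middle term has no mass component, and $\Phi_w$ maps it to $\tau^*\circ(u^*-w)$. Drop the superscript $-$ and put $y=u-w$. Since $\tau^*+a(u^*-w)=\tau+ay$,
\[
\tau^*\circ(u^*-w)\preceq\frac{(\tau+ay)\circ(\tau+ay)}{4a}\preceq\frac{\tau\circ\tau}{2a}+\frac{c\rho}2\,y\circ y .
\]
Now use \eqref{CS} and \eqref{Phi}.
\end{proof}
If $\Sigma^-=P(\U^-)$, the second maximum in $\alpha$ equals $c^-$ for an ideal gas and in case (T).

\subsection{Symmetrization and a Runge--Kutta estimate}
Fix $\U\in\G$ and $n$. For an increment $\xi=(\rho',m',E')$ of $\U$, the first variations of $u$ and $e$ are $u'=(m'-\rho'u)/\rho$ and $e'=\Phi_u(\xi)$. Let $p'$ and $P'$ be those of $p$ and $P$, and put $\tau'=P'n$. The Jacobian $A_n$ of $\F_n(\U)$ is
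\begin{equation}\label{jac}
A_n\xi=(u\cdot n)\xi+\mathbf D(u',\tau'),\qquad
\mathbf D(y,z):=(y\cdot n)\U+\big(0,\ z,\ z\circ u+(Pn)\circ y\big).
\end{equation}
Define an inner product $\langle\cdot,\cdot\rangle_\U$ and a positive-definite matrix $B$ by
\begin{align*}
\text{(E)}\quad&\langle\xi,\xi\rangle_\U=\rho|u'|^2+\frac{p'^2}{\rho c^2}+\Big(\rho'-\frac{p'}{c^2}\Big)^2,&&B=I,\\
\text{(T)}\quad&\langle\xi,\xi\rangle_\U=\frac{\rho'^2}\rho+\rho\,u'\cdot Bu'+\frac\rho2\tr\Big[\Big(P^{-1}P'-\frac{\rho'}\rho I\Big)^2\Big],&&B=\rho P^{-1}.
\end{align*}
Both forms are positive-definite, smooth in $\U$, and independent of $n$.

\begin{lemma}\label{lem:sym}
$\langle\xi,\mathbf D(y,z)\rangle_\U=u'\cdot Bz+\tau'\cdot By$. In particular, $A_n$ is self-adjoint for $\langle\cdot,\cdot\rangle_\U$.
\end{lemma}
\begin{proof}
The increment $\mathbf D(y,z)$ has density, velocity and internal energy variations $\rho''=\rho\,y\cdot n$, $u''=z/\rho$ and $e''=(y\cdot n)e+(Pn)\circ y$. In case (E) it follows that $p''=\rho c^2\,y\cdot n=c^2\rho''$, which gives the formula. In case (T),
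\[
P^{-1}P''-(\rho''/\rho)I=ny^\top+P^{-1}y(Pn)^\top .
\]
So the three terms of the inner product are $\rho'y\cdot n$, $u'\cdot Bz$ and $\tau'\cdot By-\rho'y\cdot n$.
\end{proof}

\begin{lemma}[Tadmor \cite{Tad}]\label{lem:RK}
Let $R(z)=1+z+z^2/2+z^3/6$. If an operator $M$ on a real inner product space satisfies $\langle Mx,x\rangle\le0$ for all $x$ and $\|M\|\le1$, then $\|R(M)\|\le1$.
\end{lemma}
\begin{proof}
Put $x_j=M^jx$ and $q(x)=-2\langle Mx,x\rangle\ge0$. Expansion gives
\[
\|R(M)x\|^2=\|x\|^2-\tfrac1{12}\|x_2\|^2+\tfrac1{36}\big(\|x_3\|^2+q(x_2)\big)-q\big(x+\tfrac12x_1+\tfrac16x_2\big)-\tfrac1{12}q(x_1+x_2),
\]
and $\|x_3\|^2+q(x_2)\le3\|x_2\|^2$.
\end{proof}

\section{Positivity-preserving WB DG methods}\label{s3}

\subsection{WB DG discretization}
Consider a conforming mesh of $\Omega$. In case (E) it consists of simplices or of axis-parallel boxes, and $k\ge0$. In case (T) it consists of simplices, and $k\ge d+1$. Let $\mathcal P$ be $\PP^k$ on simplices and $\mathbb Q^k$ on boxes.

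In case (E), let $\mathcal V$ be the Raviart--Thomas space of index $k$ and $\mathcal N$ its space of interior moments. On simplices, $\mathcal V=(\PP^k)^d+x\PP^k$ and $\mathcal N=(\PP^{k-1})^d$. On boxes, the $i$th component has degree $k+1$ in $x_i$ for $\mathcal V$, degree $k-1$ in $x_i$ for $\mathcal N$, and degree $k$ in the other variables. We use three standard facts \cite[Chapter 2]{BBF}.
\begin{itemize}
\item $\dv\mathcal V=\mathcal P$, and $v\cdot n\in\mathcal P|_F$ on each face $F$ for $v\in\mathcal V$.
\item The moments of $v\cdot n$ against $\mathcal P|_F$ on all faces, and of $v$ against $\mathcal N$ in $K$, are unisolvent for $\mathcal V$.
\item $\nabla\mathcal P+(\PP^{k-1})^d\subset\mathcal N$.
\end{itemize}

Let $\mathcal Z$ be the divergence-free subspace of $\mathcal V$ in case (E), and the space of rigid motions in case (T). On each cell, every component of the DG solution lies in
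\begin{equation}\label{X}
\X:=\mathcal P+\{z\cdot\nabla\phi:\ z\in\mathcal Z\}.
\end{equation}
This is one finite-dimensional space of functions on $\overline\Omega$, independent of the cell. For affine $\phi$ on simplices, $\X=\PP^k$, because then $\mathcal Z\subset(\PP^k)^d$.

Let $Q_K$ and $Q_F$ be quadrature rules with positive weights on the cells and faces, and let $Q_{\partial K}=\sum_{F\subset\partial K}Q_F$. For $v,w\in\X$, we require $Q_K$ to be exact on $vw$, $v\,\partial_iw$ and $v\,\partial_i\phi$, and $Q_F$ to be exact on $vw$. Such rules exist by Tchakaloff's theorem \cite{BT}. For polynomial $\phi$, any positive rules of sufficient degree will do. Let $\pi$ be the cellwise $L^2$ projection onto $\X$. Define its discrete version by $(\pi^Qf,v)_K=Q_K(fv)$ for $v\in\X$.

The scheme uses two linear operators on each cell.
\begin{itemize}
\item[(E)] $I_Kv\in\mathcal V$ is the Raviart--Thomas interpolant of $v$. For $\mu\in\mathcal P|_F$, let $R_F\mu\in\mathcal V$ be orthogonal to $\mathcal N$, with outer normal trace $\mu$ on $F$ and $0$ on the other faces. The \emph{hydrostatic correction} $\sigma_K(\rho)\in\mathcal P|_F$ is defined on each face of $K$ by
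\begin{equation}\label{sigma}
\int_F\sigma_K(\rho)\,\mu=-(\rho\nabla\phi,R_F\mu)_K\qquad\forall\mu\in\mathcal P|_F .
\end{equation}
\item[(T)] $I_K$ is the $L^2(K)$ projection onto $(\PP^{k-1})^d$, and $\sigma_K=0$.
\end{itemize}
In both cases $I_K$ reproduces constants, and $v-I_Kv$ is orthogonal to $(\PP^{k-1})^d$.

Let $\U_h$ have values in $\G$ at all quadrature nodes, and put $\widetilde P:=\pi^QP(\U_h)$. Each cell $K$ supplies to the flux \eqref{flux} the trace of $\U_h$ and the stress
\[
\Sigma:=\widetilde P+\sigma_K(\rho_h)I .
\]
On a wall we take $\Sigma^+=\Sigma^-$ and $\U^+=\mathcal J\U^-$, where $\mathcal J(\rho,m,E):=(\rho,Jm,E)$. The DG operator is defined by
\begin{equation}\label{DG}
(\Lo_h(\U_h),v)_K=\sum_{i}Q_K\big(\F_i(\U_h,\widetilde P)\cdot\partial_iv\big)-Q_{\partial K}(\widehat\F\cdot v)-(\rho_h\nabla\phi,I_Kv_m)_K-(m_h\circ\nabla\phi,v_E)_K
\end{equation}
for all $v=(v_\rho,v_m,v_E)$ with components in $\X$. It couples only face neighbors, and its fluxes are conservative.

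\begin{remark}
For an ideal gas in uniform gravity on simplices, $\X=\PP^k$ and $I_Kv_m=v_m$. Then \eqref{DG} is a standard DG method with projected pressure, whose pressure traces are shifted by a fixed matrix times the density coefficients. For $k=0$ one finds $\sigma_K=-\rho_h\nabla\phi\cdot(x_F-x_K)$, with $x_F$ and $x_K$ the centroids. This is the simplicial form of the reconstruction in \cite{KM16}.
\end{remark}

\subsection{Projection of the initial data}
Given a bounded $\rho$ and a continuous $P$, we put $\rho_h=\pi\rho$ and construct a discrete stress $P_h=\mathcal B(\rho,P)$, linearly and cell by cell. The space \eqref{X} was chosen so that
\begin{equation}\label{orth}
((\rho-\rho_h)\nabla\phi,z)_K=0\qquad\forall z\in\mathcal Z .
\end{equation}

\emph{Case (E).} Let $P_h=p_hI$, where $p_h\in\mathcal P$ solves
\begin{equation}\label{BE}
(p_h,\dv v)_K-(\rho_h\nabla\phi,v)_K=(p,\dv v)_K-(\rho\nabla\phi,v)_K\qquad\forall v\in\mathcal V .
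\end{equation}
The divergence maps $\mathcal V$ onto $\mathcal P$ with kernel $\mathcal Z$. By \eqref{orth}, there is exactly one solution.

\emph{Case (T).} Let $\lambda_i$ be the barycentric coordinates of $K$ and $t_{ij}$ its edge vectors. Start from the degree-$k$ Lagrange interpolant of $P$. For each face $F$ add
\[
b_F\big(q\otimes n+n\otimes q-(q\cdot n)\,n\otimes n\big),
\]
where $b_F$ is the product of the $\lambda_i$ of the vertices of $F$, and $q$ is a combination of these $\lambda_i$ with vector coefficients. This term has degree $d+1\le k$. It vanishes on the other faces and has traction $b_Fq$ on $F$. There is a unique choice of the $q$'s for which the sum $P^1$ satisfies
\begin{equation}\label{facemom}
\int_F(P-P^1)n\cdot v=0\qquad\forall v\in(\PP^1)^d,\ \forall F\subset\partial K .
\end{equation}
The traction $P^1n$ on $F$ depends only on $P|_F$, so it is the same from both sides.

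Next consider the bubble space $\mathcal S=\sum_{i<j}\lambda_i\lambda_j\PP^{k-2}\,t_{ij}\otimes t_{ij}$ of \cite{Hu}. Its elements have zero traction on $\partial K$. Moreover, $\dv\mathcal S$ is the orthogonal complement of $\mathcal Z$ in $(\PP^{k-1})^d$. Indeed, $v\in(\PP^{k-1})^d$ is orthogonal to $\dv\mathcal S$ exactly when $t_{ij}\cdot(\nabla v)t_{ij}=0$ for all edges. As the $t_{ij}\otimes t_{ij}$ span the symmetric matrices, this means $v\in\mathcal Z$. We put $P_h=P^1+P^2$, where $P^2\in\mathcal S$ is the element of least $L^2$ norm with
\begin{equation}\label{BT}
(\dv P_h+\rho_h\nabla\phi,v)_K=\int_{\partial K}Pn\cdot v-(P,\nabla v)_K+(\rho\nabla\phi,v)_K\qquad\forall v\in(\PP^{k-1})^d .
\end{equation}
Such an element exists because \eqref{BT} holds automatically for $v\in\mathcal Z$, by \eqref{orth} and \eqref{facemom}.

In both cases we define $\Pi\U:=(\pi\rho,\pi m,E_h)$, where $E_h$ has components in $\X$ and solves
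\begin{equation}\label{Eh}
\pi^QP(\pi\rho,\pi m,E_h)=\mathcal B(\rho,P(\U)).
\end{equation}
For an ideal gas and in case (T), this equation is explicit in $E_h$. In general $P$ is strictly increasing in $E$, so there is at most one solution with nodal values in $\G$.

Fix $\omega,\delta\in(0,1)$. Let $\Ub$ be the cell average of $\U_h$, and define $\U_K^\flat$ by
\begin{equation}\label{CAD}
\Ub=\frac{\omega}{|\partial K|}Q_{\partial K}(\U_h)+(1-\omega)\U^\flat_K .
\end{equation}
The \emph{control values} on $K$ are $\U_K^\flat$ and the values of $\U_h|_K$ at the nodes of $Q_K$ and $Q_{\partial K}$. We call $\U_h$ \emph{admissible} if, on every cell, $\Ub\in\G$ and all control values lie in $\delta\Ub+\overline\G\subset\G$. For analytic $\phi$, Lemma \ref{lem:Pi} shows that $\Pi\U$ exists and is admissible on all fine enough regular meshes whenever $\U:\overline\Omega\to\G$ is continuous.

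\begin{theorem}\label{thm:WB}
In cases (E) and (T), $\Lo_h(\Pi\U^e)=0$ for every hydrostatic state $\U^e$ such that $\Pi\U^e$ exists and is admissible.
\end{theorem}
\begin{proof}
For $\U_h=\Pi\U^e$ we have $m_h=0$, and $\widetilde P=P_h$ by \eqref{Eh}. We show that the tractions $\Sigma n$ agree on the two sides of each face. Lemma \ref{lem:flux}(i) then gives $u^*=0$ and $\widehat\F=(0,\Sigma n,0)$, so the mass and energy components of \eqref{DG} vanish. The quadratures in the momentum component are exact, and it remains to show that
\[
r(v):=(P_h,\nabla v)_K-\int_{\partial K}\Sigma n\cdot v-(\rho_h\nabla\phi,I_Kv)_K=0\qquad\forall v\in\X^d .
\]

\emph{Case (E).} By \eqref{green} and \eqref{BE},
\begin{equation}\label{key}
\int_{\partial K}p\,v\cdot n=(p_h,\dv v)_K-(\rho_h\nabla\phi,v)_K\qquad\forall v\in\mathcal V .
\end{equation}
Take $v=R_F\mu$ and integrate by parts. Since $\nabla p_h\in\mathcal N$ is orthogonal to $R_F\mu$, \eqref{sigma} gives
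\[
\int_Fp\,\mu=\int_F\big(p_h+\sigma_K(\rho_h)\big)\mu\qquad\forall\mu\in\mathcal P|_F .
\]
Thus $p_h+\sigma_K(\rho_h)=\pi_Fp$, the $L^2(F)$ projection of the exact pressure onto $\mathcal P|_F$. This function is the same from both sides.

Now let $v\in\X^d$. The moments that define $I_K$ give $(p_h,\dv v)_K=(p_h,\dv I_Kv)_K$, after an integration by parts. They also give
\[
\int_F(\pi_Fp)\,v\cdot n=\int_F(\pi_Fp)\,I_Kv\cdot n=\int_Fp\,I_Kv\cdot n .
\]
Hence $r(v)=0$ by \eqref{key} applied to $I_Kv$.

\emph{Case (T).} The traction $\Sigma n=P_hn=P^1n$ is the same from both sides. By \eqref{green}, the right side of \eqref{BT} vanishes, so $\dv P_h=-I_K(\rho_h\nabla\phi)$. As $I_K$ is an orthogonal projection, $r(v)=-(\dv P_h+I_K(\rho_h\nabla\phi),v)_K=0$.
\end{proof}

\begin{remark}\label{rem:nogo}
For finite volume schemes, some correction of the initial data is unavoidable: no convergent local scheme preserves the \emph{exact} cell averages of all hydrostatic states. Take an ideal gas on a uniform mesh of $(0,1)$ with $\phi=x$. Suppose that each update uses at most $2r+1$ consecutive cells, $r\ge1$. Number such cells $i=-r,\dots,r$, and let $s\in[0,1]$ be the local coordinate. Put $\rho=1+\frac{3i}{2r}(s-\frac12)>0$ on cell $i$, and $\rho=1$ elsewhere. The corresponding hydrostatic state has $\overline\rho_i=1$ and $\overline p_{i+1}-\overline p_i=-(1-\frac1{8r})h$ on these cells. With a suitable constant in $p$, these are also the averages of the data $\rho=1$, $u=0$, $p=3-(1-\frac1{8r})x$. A scheme preserving all hydrostatic averages would freeze these data on every mesh, although they are not in equilibrium.
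\end{remark}

\subsection{Positivity-preserving analysis and limiter}
For admissible $\U_h$, let $\alpha_K$ be the maximum of the speed $\alpha$ of Lemma \ref{lem:flux} over the nodes of $Q_{\partial K}$, with $K$ on the side $-$. Let $\beta_K$ be the maximum of $\beta$ from Lemma \ref{lem:src} over the nodes of $Q_K$.

\begin{theorem}\label{thm:PP}
If $\U_h$ is admissible and
\begin{equation}\label{CFL}
\dt\Big(\frac{|\partial K|}{\omega|K|}\,\alpha_K+\beta_K\Big)\le1,
\end{equation}
then the average of $\U_h+\dt\,\Lo_h(\U_h)$ over $K$ lies in $\G$.
\end{theorem}
\begin{proof}
Since $I_K$ reproduces constants and $Q_K$ is exact on $\mathbf S(\U_h)$, the new average is
\[
\Ub^{\rm new}=\Ub-\frac{\dt}{|K|}Q_{\partial K}(\widehat\F)+\frac{\dt}{|K|}Q_K(\mathbf S(\U_h)).
\]
By \eqref{CAD} and $\U_K^\flat\in\G$, we have $Q_{\partial K}(\Phi_w(\U_h))\prec\omega^{-1}|\partial K|\,\Phi_w(\Ub)$. Lemmas \ref{lem:src} and \ref{lem:flux}(ii) therefore give
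\[
\Phi_w(\Ub^{\rm new})\succ\Big(1-\dt\frac{|\partial K|}{\omega|K|}\alpha_K-\dt\beta_K\Big)\Phi_w(\Ub)\succeq0\qquad\forall w .
\]
The same argument without the source term shows that the new density is positive. The GQL representation completes the proof.
\end{proof}

If all averages lie in $\G$, define the limiter of \cite{ZS10,ZS11} by $\mathcal T\U_h|_K=\Ub+\theta(\U_h-\Ub)$. Here $\theta\in[0,1]$ is the largest number for which the control values lie in $\delta\Ub+\overline\G$. The limiter keeps the averages, returns an admissible function, and does not change admissible functions. The fully discrete scheme is the third-order strong-stability-preserving Runge--Kutta method
\begin{equation}\label{RK}
\begin{aligned}
\U_h^{(1)}&=\mathcal T\big(\U_h^n+\dt\,\Lo_h(\U_h^n)\big),\\
\U_h^{(2)}&=\mathcal T\big(\tfrac34\U_h^n+\tfrac14(\U_h^{(1)}+\dt\,\Lo_h(\U_h^{(1)}))\big),\\
\U_h^{n+1}&=\mathcal T\big(\tfrac13\U_h^n+\tfrac23(\U_h^{(2)}+\dt\,\Lo_h(\U_h^{(2)}))\big).
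\end{aligned}
\end{equation}
It starts from $\Pi\U(0)$. On a cell where this is undefined or not admissible, we use $\mathcal T\pi\U(0)$ instead. By convexity, all stages are admissible if \eqref{CFL} holds at each stage. Every state $\Pi\U^e$ of Theorem \ref{thm:WB} is a fixed point of \eqref{RK}, for any $\dt$.

\begin{remark}
By \eqref{CAD} and the positivity of the weights, the nodal values lie in the compact subset $(\delta\Ub+\overline\G)\cap(C\Ub-\overline\G)$ of $\G$, where $C$ depends on $\omega$ and the weights. So $\alpha_K$ and $\beta_K$ are bounded in terms of the averages on $K$ and its neighbors.
\end{remark}

\section{Accuracy near equilibrium}\label{s4}

In this section $k\ge1$, the potential $\phi$ is real analytic near $\overline\Omega$, and the meshes are shape-regular and quasi-uniform with size $h$. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms on $\Omega$.

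\begin{theorem}\label{thm:err}
Let $\mathcal K\subset\G$ be compact, and let $T,M>0$. Let $\U^e\in C^{k+3}(\overline\Omega)$ be a hydrostatic state with values in $\mathcal K$. There are positive constants $h_0,\lambda_0,c_0,C$ with the following property. Let $\U$ solve \eqref{pde} and the wall condition on $[0,T]$, take values in $\mathcal K$, and satisfy
\[
\|\U-\U^e\|_{C^{k+3}(\overline\Omega\times[0,T])}\le\ep\le M .
\]
Put $\eta:=\ep(h^k+\dt^3h^{-1/2})$. If $h\le h_0$, $\dt\le\lambda_0h$ and $\eta\le c_0h^{1+d/2}$, then the scheme \eqref{RK} is well defined up to time $T$, and
\begin{equation}\label{est}
\max_{n\dt\le T}\big\|(\U_h^n-\Pi\U^e)-(\U(n\dt)-\U^e)\big\|\le C\eta .
\end{equation}
In the periodic case the factor $h^{-1/2}$ can be omitted.
\end{theorem}

The constants do not depend on $\ep$, $h$ or $\dt$, and the scheme does not use $\U^e$. If $k>1+d/2$ and $\dt^3\le h^{k+1/2}$, then the condition on $\eta$ holds for all small $h$, and the bound is $C\ep h^k$. Taking $\ep$ of order one gives convergence to smooth solutions far from equilibrium.

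\subsection{Approximation properties}

\begin{lemma}\label{lem:inv}
For small $h$ and all $v\in\X$,
\begin{equation}\label{inv}
\|v\|_{L^\infty(K)}+h\|\nabla v\|_{L^\infty(K)}\le C|K|^{-1/2}\|v\|_K .
\end{equation}
\end{lemma}
\begin{proof}
The space $\X$ is finite-dimensional and consists of functions analytic on a connected neighborhood of $\overline\Omega$. So at each point, the jet of some finite order is injective on $\X$. Injectivity is an open condition. By compactness there are $N$ and a constant such that $|v|_\X\le C\max_{|\nu|\le N}|\partial^\nu v(x)|$ for all $x\in\overline\Omega$, where $|\cdot|_\X$ is a fixed norm on $\X$. Let $q$ be the degree-$N$ Taylor polynomial of $v$ at a point of $K$. By scaling, $h^N|v|_\X\le C\|q\|_{L^\infty(K)}$. Hence
\[
\|v-q\|_{L^\infty(K)}+h\|\nabla(v-q)\|_{L^\infty(K)}\le Ch^{N+1}|v|_\X\le Ch\|q\|_{L^\infty(K)} .
\]
For small $h$, the inverse inequality for $q$ therefore implies \eqref{inv}.
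\end{proof}

Let $d_K(f)$ be the $L^\infty(K)$ distance from $f$ to $\PP^k$. By \eqref{inv}, $\pi$ and $\pi^Q$ are bounded in $L^\infty(K)$, so their errors are at most $Cd_K(f)$. Scaling gives
\begin{equation}\label{bounds}
\begin{gathered}
\|I_Kv\|_K\le C\|v\|_K\quad(v\in\X^d),\qquad
\|\sigma_K(\rho)\|_{L^\infty(\partial K)}\le Ch\inf_{q\in(\PP^{k-1})^d}\|\rho\nabla\phi-q\|_{L^\infty(K)},\\
\|\mathcal B(\rho,P)-P\|_{L^\infty(K)}\le C\big(d_K(P)+d_K(\rho)\big).
\end{gathered}
\end{equation}
The second bound uses $R_F\mu\perp(\PP^{k-1})^d$. For the third, note that the divergence has a right inverse of norm $O(h)$ from $\mathcal P$ to $\mathcal V$, and from $\dv\mathcal S$ to $\mathcal S$. This holds by scaling and compactness of the set of shape-regular cells. In case (E), \eqref{BE} then shows that $p_h$ differs from the $L^2$ projection of $p$ onto $\mathcal P$ by $O(h\|\rho-\rho_h\|_{L^\infty(K)})$. In case (T), $P-P^1=O(d_K(P))$, and \eqref{BT} gives $P^2=O(d_K(P)+h\,d_K(\rho))$.

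We also use strong monotonicity. Suppose that $\U_h$ and $\U_h'$ have the same density and momentum, and nodal values in a fixed compact subset of $\G$. Identify $P$ with $p$ in case (E). Since $P$ increases strictly with $E$ and $Q_K$ is exact on products in $\X$,
\begin{equation}\label{mono}
\|E_h-E_h'\|_K^2\le C\big(\pi^QP(\U_h)-\pi^QP(\U_h'),\ E_h-E_h'\big)_K .
\end{equation}

\begin{lemma}\label{lem:Pi}
Let $\U:\overline\Omega\to\G$ be continuous. For small $h$, $\Pi\U$ exists, is admissible, and satisfies $\|\Pi\U-\U\|_{L^\infty(K)}\le C(d_K(\U)+d_K(P(\U)))$.
\end{lemma}
\begin{proof}
Put $\kappa_K=d_K(\U)+d_K(P(\U))$, which tends to zero uniformly with $h$. Let $\Psi(E_h)$ be the left side of \eqref{Eh} minus the right side. By \eqref{bounds}, $\|\Psi(\pi E)\|_K\le C\kappa_K|K|^{1/2}$. Fix a small $r>0$. By \eqref{inv}, the states $(\pi\rho,\pi m,E_h)$ with $\|E_h-\pi E\|_K\le r|K|^{1/2}$ stay in a fixed compact subset of $\G$. For small $h$, \eqref{mono} gives $(\Psi(E_h),E_h-\pi E)_K>0$ on the boundary of this ball. By Brouwer's theorem $\Psi$ has a zero in the ball, and \eqref{mono} and \eqref{inv} give the error bound. All control values are then within $o(1)$ of $\Ub$, which stays in a compact subset of $\G$. Hence they lie in $\delta\Ub+\overline\G$.
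\end{proof}

\subsection{Consistency and linearized stability}
For a smooth state $\V$ put $\Y[\V]:=\Pi\U^e+\pi(\V-\U^e)$. This map is affine in $\V$.

\begin{lemma}\label{lem:cons}
Let $\V$ take values in a fixed compact subset of $\G$, with $\|\V-\U^e\|_{C^{k+1}}\le C\ep$ and $|\mathcal J\V-\V|\le\kappa$ on $\partial\Omega$. Then, for small $h$,
\[
\|\Lo_h(\Y[\V])-\pi\Lo(\V)\|\le C(\ep h^k+\kappa h^{-1/2}),\qquad\|\Pi\V-\Y[\V]\|\le C\ep h^{k+1}.
\]
\end{lemma}
\begin{proof}
Each quantity $f$ computed from $\V$ has a counterpart $f^e$ computed from $\U^e$. Write $f\approx g$ if
\[
\|f^e-g^e\|_\infty\le Ch^{k+1}\quad\text{and}\quad\|(f-g)-(f^e-g^e)\|_\infty\le C\ep h^{k+1}.
\]
Suppose that $f\approx g$, that $\|g-g^e\|_\infty\le C\ep$, and that $H$ is smooth. Then $H(f)\approx H(g)$. To see this, write $H(f)-H(g)=\int_0^1H'(g+s(f-g))\,ds\,(f-g)$ and subtract the counterpart.

Let $\Y=\Y[\V]$, and let $\rho$ be the density of $\V$, so that the density of $\Y$ is $\pi\rho$. Lemma \ref{lem:Pi} gives $\Y\approx\V$, and hence $P(\Y)\approx P(\V)$. We have $\|P(\V)-P(\U^e)\|_{C^{k+1}}\le C\ep$. By linearity of $\pi^Q$ and $\sigma_K$, and by \eqref{bounds},
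\[
\widetilde P=\pi^QP(\Y)\approx\pi^QP(\V)\approx P(\V),\qquad\sigma_K(\pi\rho)\approx0 .
\]
Therefore $\F_i(\Y,\widetilde P)\approx\F_i(\V)$ and $\Sigma^\pm\approx P(\V)$.

On a wall, replace the exterior state $\mathcal J\Y$ by $\V+\mathcal J(\Y-\V)\approx\V$. This leaves the counterpart unchanged and alters $\widehat\F$ by $O(\kappa)$. By \eqref{inv}, it alters $\Lo_h(\Y)$ by $O(\kappa h^{-1/2})$ in $L^2$.

On every face, the smooth part of \eqref{flux} is now $\approx\F_n(\V)$. The counterpart of $u^*$ is zero, by the proof of Theorem \ref{thm:WB}. Hence $u^*=O(\ep)$, while $[\Y]=O(h^{k+1})$. So the last term of \eqref{flux} is $\approx0$, and $\widehat\F\approx\F_n(\V)$.

Now compare \eqref{DG} with the weak form of $\Lo(\V)$ on $K$. Since $\Lo_h(\Pi\U^e)=0$ and $\Lo(\U^e)=0$, we may subtract the counterpart from every term. Three kinds of errors remain.
\begin{itemize}
\item The flux errors at the nodes are $O(\ep h^{k+1})$.
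\item The quadrature errors involve $\F_i(\V)-\F_i(\U^e)$. This function is within $O(\ep h^{k+1})$ of a polynomial in $\PP^k$, for which the rules are exact.
\item With $\varrho=\rho-\rho^e$ and any $q\in(\PP^{k-1})^d$, the momentum source error is, up to sign,
\[
((\pi\varrho-\varrho)\nabla\phi,I_Kv_m)_K+(\varrho\nabla\phi-q,\ I_Kv_m-v_m)_K .
\]
The energy source error involves only $\pi m-m=O(\ep h^{k+1})$.
\end{itemize}
By \eqref{inv} and \eqref{bounds}, each is at most $C\ep h^k|K|^{1/2}\|v\|_K$. This proves the first estimate.

For the second, $\pi^QP(\Pi\V)=\mathcal B(\rho,P(\V))\approx P(\V)$ by linearity and \eqref{bounds}. Also $\pi^QP(\Y)\approx P(\V)$, and these two quantities have the same counterpart. So they differ by $O(\ep h^{k+1})$. As $\Pi\V$ and $\Y$ have the same density and momentum, \eqref{mono} applies.
\end{proof}

Fix $t\in[0,T]$. Let $\U_K$ and $\U_F$ be the values of $\U(t)$ at the centroids of $K$ and $F$. Define
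\[
(\xi,\zeta)_t:=\sum_K\int_K\langle\xi,\zeta\rangle_{\U_K},\qquad\|\xi\|_t^2:=(\xi,\xi)_t .
\]
These norms are uniformly equivalent to $\|\cdot\|$, and $\|\xi\|_t\le(1+C|t-s|)\|\xi\|_s$.

\begin{lemma}\label{lem:lin}
There is a linear operator $\mathcal L_t$ on the DG space with
\[
\|\mathcal L_t\xi\|\le Ch^{-1}\|\xi\|,\qquad(\mathcal L_t\xi,\xi)_t\le C_0\|\xi\|_t^2 ,
\]
and with the following property for small $h$. If $\Y$ and $\xi$ are DG functions with $\|\Y-\U(t)\|_\infty\le Ch$ and $\|\xi\|_\infty\le h$, then
\[
\|\Lo_h(\Y+\xi)-\Lo_h(\Y)-\mathcal L_t\xi\|\le C\|\xi\| .
\]
\end{lemma}
\begin{proof}
On a face, use the notation of \eqref{jac} at the state $\U_F$, with $a=\rho c$, and put
\[
\mathbf G:=(u\cdot n)\{\xi\}+\mathbf D\Big(\{u'\}-\frac{[\tau']}{2a},\ \{\tau'\}-\frac a2[u']\Big)-\frac12|u\cdot n|\,[\xi].
\]
The first two terms are the derivative of the smooth part of \eqref{flux}, with $\Sigma^\pm=P(\U^\pm)$. On a wall we take $\xi^+=\mathcal J\xi^-$. There $Ju=u$, so $u\cdot n=0$, $u'^+=Ju'^-$ and $[\tau']=0$. Define
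\[
(\mathcal L_t\xi,v)_K:=\sum_i\big(A_i(\U_K)\xi,\partial_iv\big)_K-\int_{\partial K}\mathbf G\cdot v .
\]
The first bound follows from \eqref{inv}.

\emph{Linearization.} Let $\ell_K$ be $h$ times the maximum of $|\xi|$ over $K$ and its neighbors. On $K$ we have $P(\Y+\xi)-P(\Y)=P'(\U_K)\xi+O(\ell_K)$. The leading term has components in $\X$, so the same expansion holds for the increment of $\widetilde P$. By \eqref{bounds}, the increment of $\sigma_K$ is $O(\ell_K)$. All arguments of the fluxes are within $O(h)$ of $(\U_K,P(\U_K))$. Hence the increments of the volume fluxes are $A_i(\U_K)\xi+O(\ell_K)$, and the smooth part of $\widehat\F$ is linearized with error $O(\ell_K)$. For the remaining part, $[\Y]=O(h)$ gives
\[
|u^*(\Y+\xi)\cdot n|\,[\Y+\xi]-|u^*(\Y)\cdot n|\,[\Y]=|u\cdot n|\,[\xi]+O(\ell_K).
\]
So the increment of $\widehat\F$ is $\mathbf G+O(\ell_K)$. The quadratures are exact on the leading terms. By \eqref{inv} and \eqref{bounds}, the remainders and the source terms contribute $O(\|\xi\|)$ in $L^2$.

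\emph{Energy estimate.} The inner product is constant on each cell, so its matrix times $\xi$ is a valid test function. Lemma \ref{lem:sym} gives
\[
(\mathcal L_t\xi,\xi)_t=\sum_K\int_{\partial K}\Big(\tfrac12\langle A_n(\U_K)\xi,\xi\rangle_{\U_K}-\langle\mathbf G,\xi\rangle_{\U_K}\Big).
\]
Replacing $\U_K$ by $\U_F$ on each face changes this by $O(h)\sum_K\int_{\partial K}|\xi|^2=O(\|\xi\|^2)$. On an interior face, the two integrands then add up to
\[
\big\langle[\xi],\mathbf G-A_n\{\xi\}\big\rangle_{\U_F}=-\tfrac12|u\cdot n|\,\langle[\xi],[\xi]\rangle_{\U_F}-\frac a2[u']\cdot B[u']-\frac1{2a}[\tau']\cdot B[\tau']\le0 .
\]
On a wall, Lemma \ref{lem:sym} shows that the integrand is
\[
-\tfrac a2\,u'\cdot B(u'-Ju')-\tfrac12\,\tau'\cdot B(u'+Ju').
\]
This equals $-a(u'\cdot n)^2$ in case (E) and $-a\,u'\cdot Bu'$ in case (T). Both are nonpositive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:err}}
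Let $t=n\dt$ and $t+\dt\le T$. Apply the Runge--Kutta stages to the exact operator $\Lo$:
\[
\V^0=\U(t),\quad\V^1=\V^0+\dt\Lo(\V^0),\quad\V^2=\tfrac34\V^0+\tfrac14\big(\V^1+\dt\Lo(\V^1)\big),\quad\V^3=\tfrac13\V^0+\tfrac23\big(\V^2+\dt\Lo(\V^2)\big).
\]
Since $\Lo(\U^e)=0$, we have $\|\V^j-\U^e\|_{C^{k+1}}\le C\ep$ for $j\le2$. At each point, $\V^3-\U^e$ is a smooth function of $\dt$ and of the derivatives of $\V^0$ up to order three. It vanishes when $\V^0=\U^e$, so its derivatives in $\dt$ are $O(\ep)$. The method has order three and $\partial_t^4\U=O(\ep)$. Hence
\[
\|\V^3-\U(t+\dt)\|_\infty\le C\ep\dt^4 .
\]
The wall condition is linear, so all time derivatives of $\U$ satisfy it. Therefore $\V^0$ and $\V^1=\U+\dt\,\partial_t\U$ satisfy it exactly. The state $\V^2=\U+\frac12\dt\,\partial_t\U+\frac14\dt^2\partial_t^2\U+O(\ep\dt^3)$ satisfies it up to $O(\ep\dt^3)$.

Put $\Y^j=\Y[\V^j]$. By Lemma \ref{lem:cons} and the affinity of $\Y[\cdot]$, these functions satisfy the three relations \eqref{RK}, without $\mathcal T$, up to defects $O(\dt\,\eta)$ in $L^2$. Moreover, $\|\Y^3-\Y[\U(t+\dt)]\|\le C\dt\,\eta$. With $\lambda_0\le1$, each $\Y^j$ is within $Ch$ of $\U(t)$ in $L^\infty$.

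Let $\xi^n=\U_h^n-\Y[\U(n\dt)]$. Lemma \ref{lem:cons} gives $\|\xi^0\|\le C\eta$. Suppose for the moment that the errors of all stages, taken before limiting, are at most $h$ in $L^\infty$. Then each stage is within $Ch$ of $\U(t)$. It is therefore admissible for small $h$, and $\mathcal T$ leaves it unchanged. Since $\dt\|\mathcal L_t\|\le C$, Lemma \ref{lem:lin} shows, one stage after another, that the stage errors are at most $C(\|\xi^n\|+\dt\,\eta)$ in $L^2$. It also gives
\[
\|\xi^{n+1}-R(\dt\mathcal L_t)\xi^n\|\le C\dt\,(\|\xi^n\|+\eta).
\]
Choose $\lambda_0$ and $h_0$ so that $\dt(\mathcal L_t-C_0)$ has norm at most one for $\|\cdot\|_t$. Lemma \ref{lem:RK} applies to this operator, and $R(\dt\mathcal L_t)-R(\dt(\mathcal L_t-C_0))=O(\dt)$. Consequently
\[
\|\xi^{n+1}\|_{t+\dt}\le(1+C\dt)\|\xi^n\|_t+C\dt\,\eta .
\]
Gronwall's inequality yields $\|\xi^n\|\le C_1\eta$, with $C_1$ independent of $c_0$.

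By \eqref{inv}, each stage error is then at most $C_2h^{-d/2}\eta\le C_2c_0h$ in $L^\infty$. The bound for a stage uses the supposition only for earlier stages. With $c_0=1/C_2$, the supposition therefore holds by induction over steps and stages. Finally, the function in \eqref{est} equals $\xi^n+(\pi-I)(\U(t)-\U^e)$, and the last term is $O(\ep h^{k+1})$. In the periodic case Lemma \ref{lem:cons} has no term in $\kappa$, which removes the factor $h^{-1/2}$. \qed

\section{Conclusion}\label{s5}
Exact hydrostatic balance in several dimensions requires neither knowledge of the equilibrium nor alignment of the force with the mesh. A single DG scheme of arbitrary spatial order preserves the admissible projections of all hydrostatic states, for the Euler equations with a general equation of state and for the ten-moment equations. The scheme preserves positivity, and its error for smooth solutions is proportional to their distance from equilibrium.

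The results are theoretical, and no computations are reported. The error estimate assumes an analytic potential and a solution away from vacuum, and its spatial order $k$ is one below the approximation order of $\PP^k$. The ten-moment construction needs simplices and $k\ge d+1$. Moving equilibria, self-gravity and discrete entropy inequalities are not treated.

\end{document}
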